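\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\begin{document}
\title{Spectral independence does not imply cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peres proposed in 2004 that a natural family of reversible Markov chains has cutoff whenever its relaxation time is negligible compared to its mixing time. Ding, Lubetzky and Peres proved this for birth-and-death chains. For the Glauber dynamics of spin systems, the principle predicts cutoff throughout the high temperature regime, and this has been confirmed under additional assumptions on the growth of the graph or on the strength of the interaction. This leaves the question of whether the standard high temperature hypotheses, spectral independence or a uniform log-Sobolev inequality, suffice by themselves.

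We show that they do not. We construct spin systems on graphs of bounded degree, with bounded interactions and at most three spin values, which are spectrally independent and satisfy a uniform log-Sobolev inequality under every boundary condition. Their heat-bath dynamics mixes in time of order $\log n$, and its mixing window also has order $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

A family of Markov chains has \emph{cutoff} if its passage from being far from equilibrium to being close to it takes a negligible fraction of the mixing time. We study this phenomenon for Glauber dynamics.

A \emph{spin system} on a graph $G$ with $n$ vertices assigns a finite set of spin values to each vertex. Its law $\pi$ is proportional to a product of positive factors, one for each clique of $G$, each depending only on the spins of that clique. A family of spin systems is \emph{bounded} if the degrees, the numbers of spin values and the logarithms of the factors are uniformly bounded. In the (heat-bath) \emph{Glauber dynamics} $(X_t)$, each spin is resampled at rate $1$ from its conditional law given the others. Put
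$$ d(t)=\max_\sigma\|\P_\sigma(X_t\in\cdot)-\pi\|_{\mathrm{TV}}~,\qquad \tmix(\epsilon)=\inf\{t: d(t)\le\epsilon\}~,$$
and let $\trel$ be the inverse of the spectral gap. Cutoff means that $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for every $0<\epsilon<1$.

A \emph{pinning} of $\pi$ is a measure obtained by conditioning on the spins of some set of vertices, possibly empty. The system is $\eta$-\emph{spectrally independent} if, for every pinning $\pi'$ and all functions $f_x$,
\begin{equation}\label{eq-SI}
\var_{\pi'}\Big(\sum_x f_x(\sigma_x)\Big)\le\eta\sum_x\var_{\pi'}\big(f_x(\sigma_x)\big)~.
\end{equation}
Equivalently, the eigenvalues of all its influence matrices are at most $\eta-1$. Our main result is the following.

\begin{maintheorem}\label{thm-1}
There exist $\epsilon,c>0$ and a bounded family of $4$-spectrally independent spin systems, with $n\to\infty$ and at most three spin values, whose Glauber dynamics satisfies
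$$\tmix(\epsilon)-\tmix(1-\epsilon)\ge c\log n~.$$
\end{maintheorem}

Such systems mix in time $O(\log n)$, so the window is as wide as it can be.

\subsection{Background}
In 2004, Peres suggested that the \emph{product condition} $\trel=o(\tmix)$, which is necessary for cutoff in reversible chains, should also be sufficient in natural families. Ding, Lubetzky and Peres \cite{DLP} proved this for birth-and-death chains. They showed that the distance from equilibrium is governed by a single passage time, and that the product condition forces this time to be concentrated. Basu, Hermon and Peres \cite{BHP} extended the method to trees.

The principle fails for general chains, by examples of Aldous and of Pak (see \cite[Chapter 18]{LP}). It also fails for some expanders \cite{LSexp} and some product chains \cite{Lacoin}. None of these examples is the Glauber dynamics of a bounded spin system.

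For spin systems the evidence has pointed the other way. Cutoff at high temperature was proved for the Ising model on the complete graph in \cite{LLP}, and on $\mathbb Z^d$ by Lubetzky and Sly \cite{LS1}. In \cite{LS2} they treated general spin systems, and obtained cutoff from log-Sobolev inequalities on graphs of sub-exponential growth. On arbitrary graphs, they proved cutoff for the Ising model at sufficiently high temperature \cite{LS3}; see \cite{YS} for recent work on the Potts model. Criteria based on curvature were initiated by Salez \cite{Salez}. Most recently, Pedrotti and Salez \cite{PS} showed that the mixing window is $O(1/\gamma_\star)$, where $\gamma_\star$ is the infimum over $t>0$ of the Poincar\'e constant of the law of $X_t$. This yields cutoff for Ising and hard-core models with sufficiently weak interactions.

Meanwhile spectral independence, introduced in \cite{ALO}, has become the standard notion of high temperature on general graphs. We will use the following theorem of Chen, Liu and Vigoda \cite{CLV}: \emph{in a bounded family of $\eta$-spectrally independent spin systems, the log-Sobolev constant of the Glauber dynamics is bounded away from $0$}. It is formulated there for pair interactions, but it holds in our setting with the same proof. Indeed, their block factorization of entropy is proved for arbitrary measures, and the passage from blocks to single sites uses only the Markov property.

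Peres's principle thus predicts that every bounded, spectrally independent family has cutoff. In other words, it predicts that the growth assumption of \cite{LS2} is an artifact of the proof. We have not seen this recorded as a formal conjecture in this generality, but it is the natural common extension of the results above.

\subsection{Failure of cutoff at high temperature}
Theorem \ref{thm-1} shows that the prediction is false.

\begin{maincoro}\label{cor-2}
For the family in Theorem \ref{thm-1}, the log-Sobolev constant is bounded away from $0$ uniformly over all pinnings, $\trel=O(1)$, and $\tmix(\frac14)$ has order $\log n$. Nevertheless there is no cutoff, in either continuous or discrete time, and $\gamma_\star=O(1/\log n)$ for a suitable initial state.
\end{maincoro}

The proof has two points of contact with \cite{DLP}. First, we arrange for mixing to be governed by a single passage time. The slowest part of our system is a collection of \emph{cells}, which behaves like an Ehrenfest urn run at a random speed. The system mixes when the integral of this speed passes a fixed level. Second, we use concentrated passage times as timers, in order to make that one passage time random. The birth-and-death chains we need for this are Ehrenfest urns, whose concentration is just the law of large numbers.

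The randomness comes from a coin tossed in the middle of the evolution, as in Aldous's example. In a bounded spin system the coin is a single spin, and its outcome must reach polynomially many cells. Spectral independence rules out such amplification in equilibrium, under any pinning. We therefore amplify through the \emph{rates} of certain slow transitions, which barely affect $\pi$. These transitions are powered by trees of spins that stay out of equilibrium for a time of order $\log n$. Finally, a symmetry prevents any initial state from fixing the outcome in advance.

Several ingredients are borrowed. Restoring a noisy signal by majorities along expanders goes back to von Neumann \cite{vN} and Pippenger \cite{Pippenger}, and was used to broadcast one bit by Makur, Mossel and Polyanskiy \cite{MMP}. Driving a reversible computation by a supply of free energy is due to Bennett \cite{Bennett}. We also use weighted Dobrushin conditions (see \cite{DGJ}), a counting argument in the style of Toom \cite{Toom}, and a variant of the $L^2$ bound of Miller and Peres \cite{MP}.

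Section \ref{sec:main} describes the system and derives Theorem \ref{thm-1} and Corollary \ref{cor-2} from two statements about it. These are proved in Sections \ref{sec:contraction} and \ref{sec:circuit}. Section \ref{sec:conclusion} lists some remarks and questions.

\section{A spin system without cutoff}\label{sec:main}

\subsection{Proof of Corollary \ref{cor-2}}
A pinning of a bounded, spectrally independent system is again such a system. Hence \cite{CLV} gives the uniform log-Sobolev inequality, and with it $\trel=O(1)$ and $\tmix(\epsilon)=O(\log n)$ for each $\epsilon$. Theorem \ref{thm-1} then excludes cutoff, and by sub-multiplicativity it shows that $\tmix(\frac14)$ is at least of order $\log n$.

The discrete-time dynamics has holding probabilities bounded away from $0$. By \cite{ChSa}, it has cutoff if and only if the continuous-time dynamics does. The last claim follows from the bound of \cite{PS}, applied to an initial state attaining $\tmix(\epsilon)$. \qed

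\subsection{The construction}
We choose the following constants in order, each sufficiently extreme given the previous ones: $d_0=3200$, a large $g$, a large power of two $N_1$, a small $\rho>0$, and a large power $B$ of $2^{10}$. The family is indexed by an even integer $D\to\infty$, to which $o(1)$ refers. The constants $C,c>0$ depend only on $g$ and $N_1$. Constants in $O(\cdot)$ may also depend on $\rho$, but not on $B$ or $D$. Put
\begin{gather*}
m=B^{1/10},\quad k=\lceil\log B\rceil,\quad K=k^2+50,\quad L=k^4,\quad \theta=\tfrac1{8L},\\
\tau=e^{-5g}/\rho,\quad N=B^{3D/2},\quad t_0=k^2D,\quad J=t_0+17D~.
\end{gather*}

\subsubsection*{Wirings}
A wiring from $U$ to $V$ is a bipartite multigraph. The neighbors of $v\in V$ are its \emph{inputs} and those of $u\in U$ are its \emph{outputs}, counted with multiplicity. Bipartite $r$-regular Ramanujan multigraphs exist in all sizes \cite{MSS}. By merging vertices on one side of such a graph, we get two kinds of wirings:
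\begin{itemize}
\item \emph{doubling} wirings, with $|V|=2|U|$, $d_0$ inputs, $2d_0$ outputs, and $r=d_0$;
\item \emph{shrinking} wirings, with $|V|=|U|/B$, $B^2$ inputs, $B$ outputs, and $r=B$.
\end{itemize}
Let $A\subset U$ have density $\alpha$, and let $\alpha_v$ be the proportion of inputs of $v$ that lie in $A$. The eigenvalue bound and Chebyshev's inequality give
\begin{equation}\label{eq-expand}
\#\{v: |\alpha_v-\alpha|\ge\delta\}\le \frac{4\alpha}{r\delta^2}\,|V|~.
\end{equation}

\subsubsection*{Clocks}
A \emph{clock} is a complete $B^2$-ary rooted tree with spins in $\{0,1\}$. Each vertex $x$ contributes the factor $\exp(m\sigma_x(\bar\sigma_x-\frac12))$, where $\bar\sigma_x$ is the mean spin of its children, and $\bar\sigma_x=0$ at a leaf. Started from all ones, the root switches to $0$ near a time determined by the depth. Lemma \ref{lem-clock} specifies the depth of a clock \emph{set to time} $T$; this depth is at most $2T+3$.

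\subsubsection*{Latches}
A \emph{latch} $v$ consists of two \emph{partner} spins $y_v,y'_v\in\{-1,0,1\}$. It is \emph{matched} if $y_v=y'_v$. It owns two families of $B^2$ clocks each, and we let $c_v$ be the mean root spin of the second family minus that of the first. Let $\bar y_v$ be the mean of $y_u$ over the input latches $u$ of $v$. Fix a smooth $\varphi:\mathbb R\to[-1,1]$ that equals $1$ on $(-\infty,\frac14]$ and $-1$ on $[\frac34,\infty)$. The latch contributes the factor
\begin{equation}\label{eq-latch}
\exp\big(10g\,\varphi(c_v)\one_{\{y_v=0\}}\big)\cdot\Big(\one_{\{y_v=y_v'\}}+\rho\, e^{g(y_v+y_v')\bar y_v}\one_{\{y_v\ne y_v'\}}\Big)~.
\end{equation}
Thus the clocks decide whether $0$ or $\pm1$ is favored. The inputs affect only the height of the barriers between matched states.

\subsubsection*{Amplifiers}
An \emph{amplifier} has levels $0,\dots,\ell$. Level $0$ is a single latch, with $\bar y=0$. It is the only input of each of the $N_1$ latches of level $1$. Later levels are joined by doubling wirings, and level $\ell$ has $N$ latches, so $\ell=O(kD)$. There are $K$ amplifiers. At level $j$ of the $r$-th amplifier, the two families of clocks are set to $T_{r,j}$ and $T_{r,j}+2\tau$ respectively, where
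$$T_{r,j}=5Dr+j\tau~.$$

\subsubsection*{Lines}
An \emph{urn} consists of $m$ spins in $\{0,1\}$. It \emph{signals} if at least $m/20$ of them equal $1$, and is \emph{silent} otherwise. There are four \emph{lines} $S^+,S^-,F^+,F^-$, each with levels $1,\dots,D$, where level $j$ has $N/B^j$ urns. Consecutive levels are joined by shrinking wirings. The last level of every amplifier is joined to the first level of every line by a shrinking wiring. All four lines use the same wirings.

Each spin $x$ of an urn $v$ contributes the factor $\exp(m\sigma_x(e_v-\frac12))$. At levels $j\ge2$, $e_v$ is the proportion of inputs of $v$ that signal. At level $1$ of $S^\pm$ or $F^\pm$,
$$e_v=\sum_{r=1}^K\psi\big(\text{proportion of inputs of $v$ from amplifier $r$ with $y=\pm1$}\big)~.$$
Here $\psi$ is a fixed smooth non-decreasing function, which rises from $0$ to $1$ on $[0.7,0.8]$ for the lines $S^\pm$, and on $[0.2,0.3]$ for the lines $F^\pm$.

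\subsubsection*{Cells}
Finally, there is a set $W$ of \emph{cells}, with
\begin{equation}\label{eq-W}
|W|=\big\lceil e^{2\Lambda-8\theta D/B}\big\rceil~,\qquad\text{where }\Lambda=2\theta(LD-J/B)~.
\end{equation}
Note that $|W|\to\infty$ and $|W|\le e^{D/2}$. Each cell $w$ is attached to its own urn in the last level of $S^+$, and to its own urn in the last level of $F^-$. Let $s_w$ and $f_w$ be the indicators that these urns signal. The cell consists of two spins in $\{\pm1\}$. It contributes the factor $1$ if they are equal, and $p_w/(1-p_w)$ otherwise, where
$$p_w=\theta\Big(1-\frac{s_w-4f_w}{B}\Big)~.$$
So $S^+$ slows the cells down and $F^-$ speeds them up. The other two lines are there only for symmetry.

\medskip
Join two sites if they appear in a common factor. Since $B$ is fixed, this defines a bounded family. All clocks have depth $O(k^2D)$, so
\begin{equation}\label{eq-size}
D\le\log n= O(k^3D)~.
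\end{equation}

\subsection{Proof of Theorem \ref{thm-1}}
Let $\varsigma_w$ be the first spin of the cell $w$, and let $z_w$ be the indicator that its two spins differ. Let $Y$ consist of the bits $z_w$ and all spins outside the cells. Then $(Y_t)$ is a reversible Markov chain, in which $z_w$ is resampled at rate $2$ and becomes $1$ with probability $p_w$. If $\bar\pi$ is its stationary law, then $\pi$ is the product of $\bar\pi$ with the uniform law on the signs $\varsigma$. We need two statements.

\begin{proposition}\label{prop-mix}
The system is $4$-spectrally independent. Moreover, the law of $Y_{LD}$ is within $o(1)$ of $\bar\pi$ in total variation, uniformly in the initial state.
\end{proposition}

Let $\sigma^*$ be the state in which all clock and cell spins equal $1$, and all latch and urn spins equal $0$. Put $I_w(t)=\int_0^t(s_w-4f_w)$, the integral being along the trajectory.

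\begin{theorem}\label{thm-effective}
For every integer $t\in[LD,2LD]$,
\begin{align}
\min_\sigma\P_\sigma\big(\max_w I_w(t)\le J\big)&\ge\tfrac12-o(1)~,\label{eq-up}\\
\P_{\sigma^*}\big(\min_w I_w(t)\ge J+8D\big)&\ge 20^{-K}-o(1)~.\label{eq-low}
\end{align}
\end{theorem}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{thm-1}}}]
Let $U_t$ be the set of cells $w$ such that $z_w$ has not changed by time $t$. Each change of $z_w$ is equally likely to be caused by either spin of $w$, independently of $Y$. Hence, given the trajectory of $Y$, the signs $\varsigma_w(t)$ are independent and uniform outside $U_t$, and equal their initial values on $U_t$.

We may construct the process from i.i.d.\ standard exponentials $(\xi_w)$, letting $z_w$ change for the first time when the integral of its flip rate reaches $\xi_w$. This rate is $2p_w$ if $z_w=0$, and is larger if $z_w=1$. Therefore
\begin{equation}\label{eq-passage}
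w\in U_t\quad\Longrightarrow\quad \xi_w>2\theta\big(t-I_w(t)/B\big)~,
\end{equation}
and the converse holds if $z_w(0)=0$.

For the upper bound, fix any initial state and put $t_1=LD$. Let $\mathcal G$ be the event that $\max_wI_w(t_1)\le J$ and that $Y_{t_1}$ lies in the set where its density with respect to $\bar\pi$ is at most $2$. By \eqref{eq-up} and Proposition \ref{prop-mix}, $\P(\mathcal G)\ge\frac12-o(1)$. For $A\subset W$ define
$$h_A(y)=\P(\mathcal G,\ A\subset U_{t_1},\ Y_{t_1}=y)/\bar\pi(y)~.$$
Then $0\le h_A\le2$, and $\bar\pi(h_A)\le e^{-\Lambda|A|}$ by \eqref{eq-passage}.

Let $u=\sqrt D$, and let $\bar P$ be the semigroup of $Y$. The measure $\P(\mathcal G,X_{t_1+u}\in\cdot)$ has a density with respect to $\pi$ of the form $\sum_A H_A(y)\prod_{w\in A}\varsigma_w$. By the description of the signs above and reversibility, $H_\emptyset=\bar P_uh_\emptyset$ and $|H_A|\le\bar P_uh_A$.

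By Proposition \ref{prop-mix} and \cite{CLV}, the semigroup is hypercontractive. Thus $\|\bar P_uh\|_2\le\|h\|_q$ with $q=1+e^{-\alpha u}$, where $\alpha>0$ does not depend on $D$. It follows that
$$\sum_{A\neq\emptyset}\|H_A\|_2^2\le 4\sum_{A\ne\emptyset}e^{-2\Lambda|A|/q}\le4\Big(\exp\big(|W|e^{-2\Lambda/q}\big)-1\Big)=o(1)~,$$
by \eqref{eq-W} and the fact that $\Lambda(1-1/q)=o(1)$. The spectral gap gives $\|H_\emptyset-\P(\mathcal G)\|_2=o(1)$. So the above measure is within $o(1)$ of $\P(\mathcal G)\pi$, and
\begin{equation}\label{eq-d-up}
d\big(LD+\sqrt D\big)\le\tfrac12+o(1)~.
\end{equation}

For the lower bound, start from $\sigma^*$, and put $t_2=LD+\lfloor4D/B\rfloor$ and $\Lambda'=\Lambda-8\theta D/B$. On the event in \eqref{eq-low}, the converse of \eqref{eq-passage} shows that $U_{t_2}$ contains every $w$ with $\xi_w>\Lambda'$. The number of such cells is $(1+o(1))|W|e^{-\Lambda'}$ with probability $1-o(1)$. By \eqref{eq-W},
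$$|W|e^{-\Lambda'}\ge e^{4\theta D/B}\sqrt{|W|}~.$$
The signs outside $U_{t_2}$ have a sum with mean $0$ and variance at most $|W|$. Hence the event $\sum_w\varsigma_w\ge\frac12|W|e^{-\Lambda'}$ has probability at least $20^{-K}-o(1)$ at time $t_2$, whereas its probability under $\pi$ is $o(1)$. Therefore
\begin{equation}\label{eq-d-low}
d\big(LD+\lfloor4D/B\rfloor\big)\ge20^{-K}-o(1)~.
\end{equation}
The theorem follows from \eqref{eq-size}, \eqref{eq-d-up} and \eqref{eq-d-low}, with $\epsilon=20^{-K-1}$.
\end{proof}

\section{Contraction and spectral independence}\label{sec:contraction}
In this section we prove Proposition \ref{prop-mix}, and show that the amplifiers forget their initial signs by time $t_0$. Both facts hold because influence is strong in only one direction.

The \emph{influence} $a(x,x')$ is the largest total-variation change in the conditional law at $x$ that can be caused by changing the spin at $x'$. Call the clock spins, the urn spins and the bits $z_w$ \emph{plain}. The sites \emph{upstream} of a plain site are, respectively, its children, the spins of the inputs of its urn, and the spins of the two urns of $w$.

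\begin{lemma}\label{lem-influence}
The total influence on a plain site is at most $B^{1/4}$ from upstream sites, and at most $B^{-1/2}$ from all other sites. For a latch in the last level of an amplifier, the contribution of the urn factors to the logarithms of its conditional weights is at most $B^{-1/2}$. The Lipschitz constants of this contribution in the other spins also sum to at most $B^{-1/2}$.
\end{lemma}
\begin{proof}
Influences are bounded by changes in the logarithms of conditional weights. Along one edge of a clock or of a shrinking wiring, one spin changes these by at most $Cm/B^2$. So the upstream total is at most $Cm(m+K)\le B^{1/4}$.

A clock spin has one parent, whose influence is at most $m/B^2$. A root is instead influenced by its latch, by at most $C/B^2$. It is also influenced by each of the other $2B^2-1$ roots of that latch, by at most $C/B^4$, since $\varphi$ is smooth.

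An urn or a latch has at most $4B$ output urns, each with $m$ spins. Their factors therefore contribute at most $Cm^2/B$ to its log-weights, and the Lipschitz constants of this term in the output spins also sum to at most $Cm^2/B$. For an urn spin, the term depends in addition only on the other spins of its urn, which gives a total of at most $Cm^3/B$. For a latch, it depends on other latches through second differences of $\psi$, which are at most $Cm/B^4$ for each output spin and each pair of edges. This gives a total of at most $Cm^2/B$.

Finally, a cell factor contributes at most $C/B$ to the log-weights of an urn spin, and involves $2m+1$ sites. Since $m^3/B=B^{-7/10}$, the lemma follows.
\end{proof}

Given $\gamma>0$, define weights $\omega$ as follows. A latch of level $j$ has weight $\gamma^j$. The weight is divided by $B^{1/3}$ at each step from a latch to a clock root, and from a clock vertex to its child. Level $j$ of a line has weight $\gamma^\ell B^{j/3}$, and the cells have weight $\gamma^\ell B^{(D+1)/3}$. By Lemma \ref{lem-influence}, for every $\gamma$ and every plain $x$,
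\begin{equation}\label{eq-plain}
\sum_{x'}a(x,x')\omega(x')\le\big(B^{1/4-1/3}+B^{1/3-1/2}\big)\omega(x)\le\tfrac12\omega(x)~.
\end{equation}

Couple two copies of $Y$ by using the same update times and an optimal coupling at each update. Let $q_x(t)$ be the probability that they disagree at $x$. For a latch $v$, let $\hat q_v(t)$ be the probability that they disagree at $v$ and that $v$ is unmatched in at least one copy.

\begin{lemma}\label{lem-contract}
There is a constant $\gamma\ge1$, depending only on $g$ and $N_1$, such that the following holds. Give the coordinate $\hat q_v$ the weight $\sqrt\rho\,\omega(v)$. Then the vector $q$ of all these probabilities satisfies $\dot q\le\mathcal Aq$, where the matrix $\mathcal A$ has non-negative off-diagonal entries and $\mathcal A\omega\le-c\rho\,\omega$.
\end{lemma}
\begin{proof}
For a plain site, $\dot q_x\le-q_x+\sum_{x'}a(x,x')q_{x'}$, with the right side doubled for the bits $z_w$. So \eqref{eq-plain} gives the claim in these rows.

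Now let $v$ be a latch, with spins $x$ and $x'$. By \eqref{eq-latch}, an update of $x$ produces each of the two values different from its partner with probability between $c\rho$ and $C\rho$. Hence changing the partner changes the law at $x$ by at most $1-c\rho$. Changing other spins changes this law by at most $C\rho$ times the change in the log-weights.

An output latch contributes nothing to that change if it agrees in the two copies, or if it is matched in both. This is because the exponent in \eqref{eq-latch} is linear in the inputs. Consequently,
$$\dot q_x\le-q_x+(1-c\rho)q_{x'}+C\rho\,\Gamma_v~,$$
where
$$\Gamma_v=\sum_{u\text{ input}}q_{y_u}+\sum_{u\text{ output latch}}\hat q_u+B^{-2}\sum_{x''\text{ root of }v}q_{x''}+\sum_{x''}\beta_{x''}q_{x''}~.$$
The last sum comes from the urn factors. It has $\sum\beta_{x''}\le B^{-1/2}$, and involves sites of weight at most $B^{1/3}\omega(v)$.

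An update at $v$ leaves it unmatched in some copy with probability at most $C\rho$. If the copies agreed at $v$ before the update, they disagree after it only when the coupling fails. Therefore
$$\frac{d}{dt}\hat q_v\le-2\hat q_v+C\rho\,(q_x+q_{x'}+\Gamma_v)~.$$
When $q=\omega$, we have $\Gamma_v\le C(\gamma^{-1}+\gamma\sqrt\rho+B^{-1/6})\,\omega(v)$. Take $\gamma$ large, then $\rho$ small, and then $B$ large. The right sides of the two inequalities are then at most $-c\rho\,\omega(v)$ and $-\sqrt\rho\,\omega(v)$, respectively.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Proposition \ref{prop-mix}}}]
By Lemma \ref{lem-contract} and the comparison principle, the two copies differ at time $t$ with probability at most $n\,e^{-c\rho t}\max\omega/\min\omega$. Both $\log n$ and $\log(\max\omega/\min\omega)$ are $O(k^3D)$. Since $L=k^4$, the bound is $o(1)$ at $t=LD$.

For spectral independence, fix a pinning $\pi'$. Partition the free sites into blocks: the free spins of a latch or of a cell form one block, and all other blocks are single sites. We consider influences between blocks, and use the weights $\omega$ with $\gamma=\sqrt\rho$. Inequality \eqref{eq-plain} still holds for clock spins, urn spins and cells.

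A latch with at least one free spin is unmatched with conditional probability at most $C\rho$, and its inputs change only the weights of its unmatched states. So each input has influence at most $C\rho$ on it. Each of its at most $C$ output latches has influence at most $1$. Its clock roots have total influence at most $C$, and the urn factors contribute at most $B^{-1/2}$. Hence, for a latch $v$,
$$\sum_{x'}a(v,x')\omega(x')\le C\big(\rho/\gamma+\gamma+B^{-1/6}\big)\omega(v)\le\tfrac12\omega(v)~.$$

Consider the dynamics for $\pi'$ that resamples each block at rate $1$. Under the optimal coupling, its disagreement probabilities are bounded by a multiple of $e^{-t/2}\omega$, so its spectral gap is at least $\frac12$. Apply the Poincar\'e inequality to $\sum_xf_x(\sigma_x)$. As blocks have at most two sites, we obtain \eqref{eq-SI} with $\eta=4$.
\end{proof}

Let $a^\pm(i)$ be the maximum, over the $K$ amplifiers, of the proportion of latches in the last level with $y=\pm1$ at time $i$.

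\begin{lemma}\label{lem-mirror}
For every initial state there is a coupling of two copies $Y,\tilde Y$, both started from that state, such that with probability $1-o(1)$,
$$|a^+(i)-\tilde a^-(i)|\le0.1\quad\text{and}\quad|a^-(i)-\tilde a^+(i)|\le0.1$$
for all integers $i\in[t_0,2LD]$.
\end{lemma}
\begin{proof}
Let $\mathsf M$ be the map that negates all latch spins, and exchanges $S^+$ with $S^-$ and $F^+$ with $F^-$. It preserves the product of all factors other than those of the cells. So $\mathsf M\tilde Y$ has the same update rules as $Y$, except at the bits $z_w$ and in the last levels of the lines.

Couple $Y$ with $\mathsf M\tilde Y$ optimally at each update. The inequalities of Lemma \ref{lem-contract} hold outside the exceptional sites, and at those sites $q\le1\le\gamma^{-\ell}B^{-D/3}\omega$. The clocks agree initially, so $q(0)\le\rho^{-1/2}\omega$. By the comparison principle,
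$$q(t)\le\big(\rho^{-1/2}e^{-c\rho t}+\gamma^{-\ell}B^{-D/3}\big)\omega~.$$
In the last level of an amplifier we have $\omega=\gamma^\ell$, with $\ell=O(kD)$. For $t\ge t_0=k^2D$, the disagreement probabilities there are thus at most $2e^{-D}$. Markov's inequality and a union bound over the amplifiers and times complete the proof.
\end{proof}

\section{Clocks, amplifiers and lines}\label{sec:circuit}
We now prove Theorem \ref{thm-effective}. Attach an independent uniform \emph{mark} in $[0,1]$ to each update. A clock or urn spin becomes $1$ if its mark is below the conditional probability of $1$.

For the latches, fix three disjoint subintervals of $[0,1]$ of length $C\rho$, indexed by $-1,0,1$. An update whose mark falls in interval $a$ is an \emph{attempt} with \emph{target} $a$. Its \emph{height} is $\rho^{-1}$ times the distance from the mark to the left end of the interval. The spin becomes $a$ if the height is at most $\rho^{-1}$ times the conditional probability of $a$. In all other cases it copies its partner. This produces the correct law, and any update that is not an attempt leaves the latch matched.

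\subsection{Clocks}
Consider a clock in isolation, started from all ones, with an additional factor $\exp(h\sigma_{\mathrm{root}})$. This dynamics is monotone. Let $b_j^h(t)$ be the probability that the root spin is $1$ at time $t$ when the depth is $j$.

\begin{lemma}\label{lem-clock}
There is $\zeta=\zeta(B)$, tending to $0$ as $B\to\infty$, such that for each $T\ge1$ some depth $j\le2T+3$ satisfies
$$b_j^h(t)\ge1-\zeta-|h|\ \text{ for }t\le T-1,\qquad b_j^h(t)\le\zeta+|h|+e^{T+2-t}\ \text{ for }t\ge T+2~.$$
\end{lemma}
\begin{proof}
Couple the clocks with parameters $h$ and $0$. The disagreement probability $q_i$ at distance $i$ from the root satisfies
$$\dot q_i\le-q_i+\tfrac m4q_{i+1}+\tfrac m{4B^2}q_{i-1}~,$$
with the last term replaced by $|h|/4$ when $i=0$. The vector $(|h|m^{-i})_i$ is a supersolution, so $|b_j^h-b_j^0|\le|h|$. It remains to study $b_j=b_j^0$, which is non-increasing in $t$ by monotonicity.

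In a clock of depth $j+1$, the subtrees of the root lie between two families of independent clocks of depth $j$, with parameters $0$ and $m/B^2$. By Hoeffding's inequality, there is $\zeta$ as in the statement such that
\begin{align*}
\dot b_{j+1}&\ge-b_{j+1}+1-\zeta&&\text{when }b_j\ge0.55~,\\
\dot b_{j+1}&\le-b_{j+1}+\zeta&&\text{when }b_j\le0.45~.
\end{align*}
Also $\dot b_{j}\ge-b_{j}$ always, and $\dot b_0\le-b_0+\zeta$.

Let $u_j$ and $u_j'$ be the times at which $b_j$ reaches $0.55$ and $0.45$. We claim that $u_j'-u_j\le\frac14$. Since $\log(0.55/0.45)<0.21$, this is true for $j=0$. If it holds for $j$, then $b_{j+1}\ge1-\zeta$ up to time $u_j$, and so $b_{j+1}(u_j')\ge(1-\zeta)e^{-1/4}>0.55$. Thus $b_{j+1}$ crosses from $0.55$ to $0.45$ while $\dot b_{j+1}\le-b_{j+1}+\zeta$, and the claim holds for $j+1$.

The same inequalities give $u_0\le1$ and $\frac12\le u_{j+1}-u_j\le1$. They also give $b_{j+1}(t)\le\zeta+e^{u_j'-t}$ for $t\ge u_j'$. Choose $j$ with $|u_j-T|\le1$, and take the depth $j+1$.
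\end{proof}

In the full system started from $\sigma^*$, every clock lies between the two isolated clocks with $h=\pm C/B^2$ driven by the same marks. We call these its \emph{bounding clocks}.

\subsection{Amplifiers}
The next lemma says that, with probability bounded away from $0$, all $K$ coins land on $+1$ and are transmitted correctly.

\begin{lemma}\label{lem-amp}
Start from $\sigma^*$. For large $D$, with probability at least $20^{-K}$ we have $a^-(i)\le0.1$ for all integers $i\le2LD$, and $a^+(i_r)\ge0.9$ for $r=1,\dots,K$, where $i_r=\lceil T_{r,\ell}+\tau\rceil$.
\end{lemma}
\begin{proof}
Fix a latch $v$ at level $j$ of amplifier $r$, and put $T=T_{r,j}$. Call the interval $[T,T+2\tau]$ \emph{enabled}, and all other times \emph{disabled}. An attempt at $v$ is \emph{regular} if, at the time of the attempt:
\begin{itemize}
\item the bounding clocks of $v$ force $\varphi(c_v)=-1$ if the time is enabled, and $\varphi(c_v)=1$ if it is disabled;
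\item no output latch of $v$ had an attempt as its most recent update.
\end{itemize}
The second condition implies that all output latches of $v$ are matched.

Attempts occur at rate at most $C\rho$, so their expected number in an interval of length $4\tau$ is at most $C$. The second condition fails at a given time with probability at most $C\rho$. By Lemma \ref{lem-clock} and Markov's inequality, the first condition fails with probability at most $C(\zeta+B^{-2}+e^{-1/\sqrt\rho})$, except at times within $\rho^{-1/2}$ of $T$ or $T+2\tau$. Both conditions are independent of the updates at $v$. Hence the probability of an irregular attempt in a given interval of length $4\tau$ is as small as we like, for $\rho$ small and $B$ large.

At a regular attempt at $y_v$ with target $a\ne y'_v$, the conditional probability of $a$ is within a factor $2$ of
\begin{equation}\label{eq-rate}
\rho\exp\Big(g(a+y_v')\bar y_v+10g\,\varphi(c_v)\big(\one_{\{a=0\}}-\one_{\{y'_v=0\}}\big)\Big)~.
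\end{equation}
At $y_v'$, any value other than $y_v$ has conditional probability at most $\rho e^g$. Say that an attempt at $y_v$ is \emph{sealed} if the next update of the latch is at $y_v'$. Consider the following events.
\begin{enumerate}[(i)]
\item In $[T-\tau,T+3\tau]$, all attempts at $v$ are regular and have height above $2e^g$.
\item In $[T-\tau,T]$, an attempt at $y_v$ with target $0$ and height at most $\frac12e^{9g}$ occurs and is sealed.
\item In $[T,T+\tau]$, an attempt at $y_v$ with target $1$ and height at most $\frac12e^{10.8g}$ occurs and is sealed, before any attempt at $y_v$ with target $-1$ and height at most $2e^{9.2g}$.
\end{enumerate}
Attempts at a given spin, with a given target and height at most $H$, occur at rate $\rho H=e^{-5g}H/\tau$. An attempt at $y_v$ is sealed with probability $\frac12$. So, apart from terms that are small with $\rho$ and $1/B$, these events fail with probabilities at most $48e^{-4g}$, $\exp(-e^{4g}/4)$ and $8e^{-1.6g}+\exp(-e^{5.8g}/4)$. Call $v$ \emph{faulty} if one of them fails. This has probability at most $1/100$.

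Call $v$ \emph{good} if $y_v=1$ throughout $[T+\tau,T+2\tau]$ and $y_v\neq-1$ throughout $[T,T+3\tau]$. We claim that $v$ is good if it is not faulty and at least $\frac9{10}$ of its inputs are good.

By (i) and \eqref{eq-rate}, the spin $y'_v$ always copies its partner during $[T-\tau,T+3\tau]$. The spin $y_v$ can depart from its partner in only two ways: by moving to $0$ at a disabled time, or by moving to $\pm1$ at an enabled time when $y_v'=0$. By (ii), the latch therefore reaches $(0,0)$ and is still there at time $T$. During $[T,T+\tau]$ the good inputs equal $1$, so $\bar y_v\ge0.8$. By (iii) and \eqref{eq-rate}, the latch then reaches $(1,1)$ without taking the value $-1$. It stays there until $T+2\tau$, and afterwards can only move to $0$. This proves the claim.

At level $0$, where $\bar y_v=0$, we replace the two heights in (iii) by $\frac12e^{10g}$ and $2e^{10g}$. The modified event has probability close to $\frac{1/4}{1/4+2}=\frac19$. So with probability at least $\frac1{10}$ the events (i)--(iii) hold at level $0$, and then that latch is good.

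For $j\ge2$, the faults of two latches of level $j$ are independent unless the latches share an output, and the same holds for $j=1$. Thus each fault depends on at most $2d_0^2$ others in its level. By Chebyshev's inequality, the proportion of faulty latches in level $j\ge1$ exceeds $\frac1{40}$ with probability at most $C_0/(N_12^{j-1})$, for an absolute constant $C_0$. For $N_1$ large, these probabilities sum to at most $\frac1{40}$.

Suppose that at most $\frac1{20}$ of a level is not good. By \eqref{eq-expand}, at most $80/d_0=\frac1{40}$ of the next level has more than $\frac1{10}$ of its inputs not good. By induction, with probability at least $\frac3{40}$, at least $\frac{19}{20}$ of the last level is good.

Finally, let $i\le 2LD$ be an integer outside $[T_{r,\ell},T_{r,\ell}+3\tau]$. A latch of the last level has $y_v=0$ at time $i$ if the analogues of (i) and (ii) hold on $[i-\tau,i]$. For $i<\tau$, only (i) is needed, on $[0,i]$. By Chebyshev's inequality again, with probability $1-o(1)$ this applies to $\frac{19}{20}$ of the level, for all such $i$.

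We have found, for each amplifier, an event of probability at least $\frac1{20}$ that gives the required bounds. It depends only on the updates of that amplifier and its clocks, so these $K$ events are independent.
\end{proof}

\subsection{Lines}
The number of ones in an urn whose spins are all pushed in one direction is an Ehrenfest chain. It passes the level $m/20$ quickly on the way up, and only after time about $\log20$ on the way down. A line therefore stretches a short pulse into one of length $D$. The next lemma shows that it does so reliably at every cell. We refer to $[i,i+1]$ as \emph{step} $i$.

\begin{lemma}\label{lem-line}
Uniformly in the initial state, the following holds with probability $1-o(1)$. For every $w\in W$, all but at most $D$ steps $i\in[5D,2LD]$ satisfy:
\begin{enumerate}[\rm(a)]
\item $s_w=0$ throughout step $i$, if $a^+\le0.6$ at all integers in $[i-4D,i]$;
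\item $s_w=1$ throughout step $i$, if $a^+\ge0.9$ at some integer in $[i-2D,i-D]$.
\end{enumerate}
The same is true of $f_w$, with $a^-$ in place of $a^+$, and with $0.1$ and $0.4$ in place of $0.6$ and $0.9$.
\end{lemma}
\begin{proof}
We treat $S^+$; the proof for $F^-$ is identical. For an urn $v$, call the pair $(v,i)$ \emph{faulty} unless all of the following hold:
\begin{itemize}
\item all marks at $v$ in steps $i-4,\dots,i$ lie in $[e^{-m/5},1-e^{-m/5}]$;
\item for $i'=i-1$ and for $i'=i-2$, at least $m/20$ spins of $v$ are updated in step $i'$ and not in steps $i'+1,\dots,i$;
\item fewer than $m/20$ spins of $v$ have no update in steps $i-4,\dots,i-1$.
\end{itemize}
Since $e^{-4}<\frac1{20}<(1-e^{-1})e^{-2}$, a pair is faulty with probability at most $e^{-cm}$. Faults at distinct urns, or at steps at least $5$ apart, are independent.

By Lemma \ref{lem-influence} and its proof, the field on a spin of $v$ is within $1$ of $m(e_v-\frac12)$. So a pair $(v,i)$ that is not faulty has two properties. If $e_v\ge0.9$ throughout step $i-1$ or throughout step $i-2$, then $v$ signals throughout step $i$. If $e_v\le0.1$ throughout steps $i-4,\dots,i$, then $v$ is silent throughout step $i$.

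We now define \emph{errors} at level $j$, for steps $i\in[D+4j,2LD]$. A pair $(v,i)$ is an error if it is faulty, or if $v$ is \emph{misled} in one of the steps $i-4,\dots,i$. At a level $j\geq 2$, the urn $v$ is misled in step $i'$ if $(u,i')$ is an error for at least $\frac1{10}$ of its inputs $u$. At level $1$, it is misled in step $i'$ if, for some amplifier and at some time in this step, the proportion of its inputs with $y=1$ differs by more than $0.1$ from the proportion in the whole last level at time $i'$.

Induction on $j$, using the two properties above, shows the following. If $(v,i)$ is at level $j$ and is not an error, then (a) and (b) hold for the signal of $v$, with $j$ in place of $D$. It remains to count the errors at level $D$.

Let $\mathcal E$ be the event that, at every level and step, at most $\frac1{20}$ of the urns are errors. We first show that $\P(\mathcal E)=1-o(1)$. Every level has at least $B^{D/2}$ urns, so with probability $1-o(1)$ at most $\frac1{100}$ of each level is faulty at each step.

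A latch can change during step $i\ge D$ only if it has an attempt in that step, or its last update before time $i$ was an attempt, or it has had no update by time $i$. These events are independent for distinct latches, and have probability at most $C\rho+e^{-2D}$. So with probability $1-o(1)$, at most $\frac1{100}$ of the last level of each amplifier changes in each step.

Apply \eqref{eq-expand} to the set of latches that change, and to the set with $y=1$. It follows that at most $CK/B$ of level $1$ is misled in any step. At the later levels, \eqref{eq-expand} and induction bound this proportion by $80/B$. Hence $\P(\mathcal E)=1-o(1)$.

Next, let $Z=2LDN$, which exceeds the number of pairs at level $1$, and let $\kappa=B^2/16000$. We claim that every set $A$ of pairs at level $j$ with $|A|\ge Z\kappa^{1-j}$ satisfies
\begin{equation}\label{eq-witness}
\P(\mathcal E,\text{ all pairs in $A$ are errors})\le B^{-|A|}~.
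\end{equation}
For $j=1$ there is no such set. Let $j\ge2$. If half of $A$ is faulty, then at least $|A|/10$ faulty pairs have steps in one residue class modulo $5$. This has probability at most $2^{|A|}e^{-cm|A|/10}\le\frac12B^{-|A|}$.

Otherwise, at least $|A|/10$ pairs of $A$, with steps in one residue class, are errors because they are misled. They give at least $|A|/10$ distinct pairs $(v,i')$ such that $v$ is misled in step $i'$. For each $i'$, apply \eqref{eq-expand} to the set of inputs of these urns that are errors in step $i'$. On $\mathcal E$ this set has density at most $\frac1{20}$, so it is at least $B^2/1600$ times as large as the set of these urns.

We thus obtain a set $A'$ of errors at level $j-1$ with $|A'|\ge\kappa|A|$. It lies in a set of at most $5B^2|A|$ pairs determined by $A$. By induction, this case has probability at most
$$2^{5B^2|A|}B^{-\kappa|A|}\le\tfrac12B^{-|A|}~,$$
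as $B$ is large. This proves \eqref{eq-witness}.

Since $N=B^{3D/2}$, we have $Z\kappa^{1-D}\le1$ for large $D$. So \eqref{eq-witness} holds for all nonempty sets at level $D$. The probability that $\mathcal E$ holds and a given urn of that level has $D$ errors is therefore at most $\binom{2LD}{D}B^{-D}\le e^{-D}$. A union bound over the at most $e^{D/2}$ cells completes the proof.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{thm-effective}}}]
We begin with \eqref{eq-low}. Suppose that the conclusions of Lemmas \ref{lem-amp} and \ref{lem-line} hold. The $K$ intervals $[i_r+D,i_r+2D]$ are disjoint and contained in $[5D,LD-1]$. By part (b) of Lemma \ref{lem-line}, $\int_0^ts_w\ge(K-1)D$ for all $w$. By part (a), applied to $F^-$, we have $\int_0^tf_w\le6D$. Hence $I_w(t)\ge(K-25)D=J+8D$.

For \eqref{eq-up}, fix an initial state and couple two copies $Y,\tilde Y$ as in Lemma \ref{lem-mirror}. With probability $1-o(1)$, the conclusion of that lemma holds, and that of Lemma \ref{lem-line} holds for both copies. Let $\mathcal H$ be the set of integers $i\in[t_0,t)$ with $a^+(i)>0.6$. By part (a) of Lemma \ref{lem-line},
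$$\max_w\int_0^ts_w\le t_0+5D+\big|\mathcal H+\{0,\dots,4D\}\big|~.$$
For $i\in\mathcal H$ we have $\tilde a^-(i)\ge0.4$. So part (b), applied to the line $F^-$ of the second copy, gives
$$\min_w\int_0^t\tilde f_w\ge\big|\mathcal H+\{D,\dots,2D\}\big|-3D~,$$
where we discard the exceptional steps and those beyond time $t$. The set $\{0,\dots,4D\}$ is covered by four translates of $\{D,\dots,2D\}$. Consequently,
$$\max_w\int_0^ts_w\le J+4\min_w\int_0^t\tilde f_w~.$$
The same inequality holds with the two copies exchanged. Adding the two, we get
$$\max_wI_w(t)+\max_w\tilde I_w(t)\le2J~.$$
At least one of the two terms is therefore at most $J$. They have the same law, and \eqref{eq-up} follows.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}
\begin{itemize}
\item The graphs constructed here have exponential growth, a very large maximum degree, and no transitivity, and the dynamics is not monotone. In particular, Theorem \ref{thm-1} has no bearing on the conjecture of \cite{LLP} about the Ising model on transitive graphs. It shows that a general proof of cutoff at high temperature must use more than spectral independence and bounded interactions.

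\item Our factors involve more than two spins. In particular, the barrier in \eqref{eq-latch} couples the two spins of a latch to each of its inputs.
\begin{question}
Does Theorem \ref{thm-1} hold for some family with pair interactions only?
\end{question}

\item Spectral independence bounds covariance matrices as operators on $\ell^2$. The clocks exploit the fact that their row sums may still be large, which allows some sites to remain far from equilibrium for a time of order $\log n$. This cannot happen for a static reason if the influence matrices are also bounded on $\ell^\infty$, and one may hope that cutoff is then restored.
\begin{question}
Suppose that the influence matrices of all pinnings in a bounded family have uniformly bounded absolute row and column sums. Must the Glauber dynamics have cutoff?
\end{question}
\end{itemize}

\end{document}
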